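# PARSIMONY HILL-CLIMBING FINDS THE TRUE PHYLOGENY FROM SHORT SEQUENCES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Finding a most parsimonious tree is NP-hard, and in practice one rearranges a starting tree until its score stops improving. Earlier guarantees for this procedure require data that are essentially free of homoplasy, which forces the mutation probabilities to vanish as the number $n$ of taxa grows.

We give a guarantee for mutation probabilities that do not depend on $n$. Suppose that they are at most $g$ on all edges and at least $f\ge Cg^2$ on internal edges. Given $O(f^{-1}\log n)$ sites, with high probability the true tree is the only local minimum of the parsimony score under tree bisection and reconnection (TBR). Hill-climbing therefore reaches it in polynomial time from every starting tree. The sequence length and the condition on $f$ are both optimal up to constant factors. The statement is false for subtree prune and regraft (SPR) and for nearest neighbor interchange, even with unlimited data. The proof applies the learning of ancestral sequences, as used by Mihaescu, Hill and Rao, to the clades that an arbitrary tree shares with the true one.

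## 1. Introduction

Maximum parsimony is one of the oldest methods for inferring a phylogeny from aligned sequences. It scores a tree by the least number of substitutions needed to explain the data, and asks for a tree of minimum score. This problem is NP-hard [5], so programs such as TNT [7] are built around local search. They take a tree, try all rearrangements of a given kind, and accept one that lowers the score. The three standard kinds, in increasing order of generality, are nearest neighbor interchange (NNI), subtree prune and regraft (SPR), and tree bisection and reconnection (TBR).

Such a search can fail in two ways. First, the most parsimonious tree may be wrong. Felsenstein [3] showed that this happens on four taxa when the mutation probability on the internal edge is below roughly the square of that on two long edges. A sufficient condition for consistency, in terms of the total length of the tree, is given in [16]. Second, the search may stop at a local minimum even though the global minimum is correct. This second failure is our subject.

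Rigorous results on the search concern nearly perfect data. Štefankovič and Vigoda [17] consider edges so short that a site is unlikely to mutate twice anywhere in the tree. They prove that SPR moves then lead to the generating tree, and deduce that an SPR Markov chain mixes rapidly. Urheim, Ford and St. John [19] show that homoplasy-free data have a single local optimum under SPR, although NNI can have several.

When the mutation probabilities are fixed and $n$ grows, however, a typical site mutates $\Theta(n)$ times. Radel, Sand and Steel [12] point out that it has been unclear whether search heuristics can find the optimal tree when the taxa are many, the sequences are short and homoplasy is abundant. They study the question by experiment. We answer it for Markov models with short edges.

Our tool comes from the study of sequence length requirements. Mossel [10] showed that ancestral sequences can be learned with an error that does not grow with depth, and that $O(\log n)$ sites therefore suffice to recover balanced trees. Daskalakis, Mossel and Roch [2] extended this to all topologies. Mihaescu, Hill and Rao [9] gave a fast algorithm in the manner of a minimum spanning tree computation. It keeps a forest of edge-disjoint correct subtrees, lets learned sequences stand in for their clades, and merges subtrees by tests of bounded diameter. Roch and Sly [13] later used ancestral reconstruction to analyze the global maximum of the likelihood.

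We find the ingredients of [9] inside the parsimony score of an arbitrary tree $S$. The clades that $S$ shares with the true tree form the forest. Fitch's algorithm, in computing the score, learns the sequences at their roots. TBR moves supply the exchange rule for spanning trees. The new difficulty is that the rest of $S$ is arbitrary and may depend on the data, so a correct merge can raise the score. We show by counting that if no other move helps, then at least one correct merge is protected from the rest of $S$.

The paper makes three contributions:

- From $O(f^{-1}\log n)$ sites, every tree other than the true one has a TBR neighbor with a substantially lower score. TBR hill-climbing thus finds the true tree in polynomial time, from any start and with any rule for choosing among improving moves.
- Within the same class of models, SPR and NNI hill-climbing can stop at a wrong tree however long the sequences are. The behavior of SPR on perfect data therefore does not persist.
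- The guarantee survives adversarial corruption of a constant fraction of the sites. It also implies rapid mixing of the Metropolis chain for the parsimony score.

The positive results hold for every topology and every alphabet size, and the mutation matrices may be non-reversible and may differ between edges. Our constant $C$ is very large, and we have not tried to optimize it.

## 2. Background on parsimony and tree search

All trees are unrooted and binary unless a root is specified. The model tree $T$ has leaf set $X$, with $|X|=n\ge4$. A *cherry* is a pair of leaves with a common neighbor.

Deleting an edge of a tree leaves two *clades*, each rooted at an endpoint of that edge. The deleted edge is the *stem* of the clade, and its other endpoint is the *attachment node*. A clade that is not a leaf has two *children*, which are again clades. Clades are called disjoint if they share no node.

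Characters take values in an alphabet of size $r\ge2$. At each of $N$ independent sites, a state is drawn from an arbitrary fixed distribution at a node $\rho$ of $T$. It then evolves away from $\rho$ by transition matrices $M(e)$. We assume that for some $\kappa\ge1$ and some numbers $p(e)\ge0$,

$$\frac{p(e)}{\kappa(r-1)}\le M(e)_{st}\le\frac{p(e)}{r-1}\qquad\text{for all } s\ne t. \tag{1}$$

We speak of an *$(f,g)$-model* if $p(e)\le g\le 1/2$ on all edges and $p(e)\ge f>0$ on internal edges. The state of node $v$ at site $i$ is $\chi_i(v)$, and we drop $i$ when the site is understood. We let $D(u,v)$ be the sum of $p(e)$ along the path from $u$ to $v$.

**Note:** The CFN and Jukes-Cantor models have $\kappa=1$, and $p(e)$ is then the mutation probability. More generally, let $M(e)=\exp(t_eQ_e)$, where the off-diagonal rates of $Q_e$ lie in $[a/(r-1),\,b/(r-1)]$ and $t_eb\le1/2$. The off-diagonal entries of $M(e)$ then lie between $t_eae^{-t_eb}/(r-1)$ and $t_eb/(r-1)$. So (1) holds with $p(e)=t_eb$ and $\kappa=2b/a$.

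We will use the following equivalent description of the model. Put $q(e)=rp(e)/(r-1)$, so that $p(e)\le q(e)\le2p(e)$. At each site, *mark* each edge independently with probability $q(e)$. An unmarked edge copies its input. A marked edge *resets* with probability $1/\kappa$, which means that it outputs a uniformly random state. Otherwise it applies the stochastic matrix with off-diagonal entries

$$\frac{M(e)_{st}-q(e)/(\kappa r)}{q(e)(1-1/\kappa)}\in[0,1/r].$$

Now let $S$ be any tree on $X$. A *labeling* of $S$ at site $i$ assigns states to its nodes and agrees with $\chi_i$ on $X$. Its *cost* is the number of edges whose endpoints differ. Let $\ell_i(S)$ be the minimum cost. The *parsimony score* is

$$\ell(S)=\frac1N\sum_{i=1}^N\ell_i(S).$$

A *TBR move* deletes an edge and suppresses the resulting nodes of degree two. It then subdivides one edge in each component and joins the two new nodes. A component consisting of one leaf is joined at that leaf. The move is an *SPR move* if one component, the pruned clade, is joined at the place where it was cut. NNI moves are special SPR moves. The TBR distance $d_{\rm TBR}$ between two trees is at most $n-3$ [1].

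Suppressing a node never raises the cost of a labeling. Hence, both before and after a TBR move, $\ell_i$ is either the sum of the scores of the two components or that sum plus one. Thus

$$|\ell_i(S)-\ell_i(S')|\le1\qquad\text{for TBR neighbors } S,S'. \tag{2}$$

## 3. Background on learning ancestral characters by parsimony

Fix a site. The *Fitch set* of a leaf $x$ is $F(x)=\{\chi(x)\}$. For a clade $A$ with children $A_1,A_2$, the set $F(A)$ is $F(A_1)\cap F(A_2)$ if this is nonempty, and $F(A_1)\cup F(A_2)$ otherwise. Let $\ell_i(A)$ be the minimum cost of a labeling of $A$.

**Lemma 3.1** (Fitch [4], Hartigan [8]). *Some optimal labeling of $A$ gives its root the state $s$ if and only if $s\in F(A)$. Consequently, if the attachment node is labeled $s$, the minimum cost of $A$ together with its stem is $\ell_i(A)+\mathbf 1[s\notin F(A)]$.*

In particular, a tree formed by joining the roots of $A$ and $B$ has score

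$$\ell_i(A)+\ell_i(B)+\mathbf 1[F(A)\cap F(B)=\emptyset]. \tag{3}$$

Two rules follow directly from the definition of $F$:

**F1**: If one child of $A$ has Fitch set $\{s\}$, then $s\in F(A)$.

**F2**: If in addition the set of the other child contains $s$, then $F(A)=\{s\}$.

On clades of $T$ with short edges, Fitch's algorithm learns the root state with an error that is bounded independently of depth (see [6, 14]). It plays for us the role that recursive majority plays in [9]. We need a version of this known fact in which success is decided by the marks alone.

**Definition 3.2.** *We define* sharp *and* sound *clades of $T$ recursively. A leaf is both. A child is* sharp from above, *or* sound from above, *if it has that property and its stem is unmarked. A clade is sound if one of its children is sharp from above. It is sharp if, in addition, the other child is sound from above.*

**Lemma 3.3.** *If a clade $A$ of $T$ with root $v$ is sharp, then $F(A)=\{\chi(v)\}$. If $g\le1/96$, then $A$ is sharp with probability at least $1-6g$.*

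**Proof of Lemma 3.3:** By induction using **F1** and **F2**, a sound clade has $\chi(v)\in F(A)$, and a sharp clade has $F(A)=\{\chi(v)\}$.

Put $q=2g$. We show inductively that a clade fails to be sharp with probability at most $3q$, and fails to be sound with probability at most $16q^2$. It fails to be sound only if neither child is sharp from above. By independence this has probability at most $(4q)^2$. It fails to be sharp only if this happens or some child is not sound from above. That has probability at most $16q^2+2(q+16q^2)\le3q$. □

## 4. General outline of the analysis of TBR-DESCENT

The procedure that we study is shown in Figure 1. It uses no information about the model.

---

Algorithm TBR-DESCENT$(S_0,\chi)$

INPUT: Sequences $\chi$ of length $N$ on $X$, and any tree $S_0$ on $X$.

OUTPUT: A local minimum of $\ell$.

1. Set $S=S_0$.
2. **while** some TBR neighbor of $S$ has a smaller score, replace $S$ by any such neighbor.
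3. **return** $S$.

---

FIGURE 1. Algorithm TBR-DESCENT. The *steepest* version always takes a neighbor of least score.

Let $\xi\in(0,1)$ be the allowed probability of error, and let $C$ be a sufficiently large constant depending only on $\kappa$. We consider an $(f,g)$-model with

$$f\ge Cg^2,\qquad N\ge\frac{C\log(n/\xi)}{f}, \tag{4}$$

and we put $\gamma=f/(16\kappa)$.

In the analysis we may increase $g$ until $f=Cg^2$. Since $T$ has an internal edge, $f\le g$. Therefore

$$g\le1/C,\qquad \gamma\le g,\qquad Ng^2\ge\log(n/\xi).$$

We will not take a union bound over candidate trees. All the probability is contained in one condition on the true tree. A *basic event* is an event of one of two kinds, and each has a *weight* $w$ that bounds its probability:

- The path of $T$ from $u$ to $v$ contains a marked edge. The weight is $2D(u,v)$.
- The clade $A$ of $T$ is not sharp. The weight is $6g$.

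Two basic events are *edge-disjoint* if their paths or clades share no edge. Such events are independent. For an event $E$, let $\mu(E)$ be the fraction of sites at which it occurs.

**Condition 4.1** ($\star$). *For all basic events $E$, all edge-disjoint pairs $E,E'$ of basic events, and all nodes $u,v$ of $T$:*

**C1**: $\mu(E)\le2w(E)+6g^2$.

**C2**: $\mu(E\cap E')\le2w(E)w(E')+6g^2$.

**C3**: $\mu(\chi(u)\ne\chi(v))\ge\min\{D(u,v),1\}/(8\kappa)-6g^2$.

**Lemma 4.2.** *Condition $(\star)$ holds with probability at least $1-\xi$.*

**Proof of Lemma 4.2:** Condition on the marks of the path from $u$ to $v$, and suppose that there is at least one. The path consists of two arms directed away from $\rho$, one of which may be empty. Say that the arm ending at $v$ has a mark. With probability $1/\kappa$ its last marked edge resets, and then $\chi(v)$ is uniform and independent of $\chi(u)$. Hence

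$$\mathbb P[\chi(u)\ne\chi(v)]\ge\frac{1-e^{-D(u,v)}}{2\kappa}\ge\frac{\min\{D(u,v),1\}}{4\kappa}.$$

A binomial variable $Z$ with mean $m$ satisfies $\mathbb Ee^Z\le e^{2m}$ and $\mathbb Ee^{-Z}\le e^{-m/2}$. So each of the events $Z\ge2m+t$ and $Z\le m/2-t$ has probability at most $e^{-t}$. Taking $t=6Ng^2$, each inequality in $(\star)$ fails with probability at most $(\xi/n)^6$. There are at most $3n^2$ basic events, and so at most $10n^4\le n^6$ inequalities. □

Our three main results are as follows. The first two are proved in Section 7, and the third in Appendix A.

**Theorem 4.3.** *Assume (4). Under $(\star)$, and hence with probability at least $1-\xi$, every tree $S\ne T$ has a TBR neighbor $S'$ with $\ell(S')\le\ell(S)-\gamma$.*

**Theorem 4.4.** *Under the same hypotheses, TBR-DESCENT returns $T$ from every starting tree $S_0$, after at most $N\,d_{\rm TBR}(S_0,T)$ moves. The steepest version makes at most $d_{\rm TBR}(S_0,T)/\gamma$ moves. For a fixed alphabet, each move can be found in $O(n^3N)$ time.*

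**Theorem 4.5.** *For every sufficiently small $f>0$ and every even $n\ge n_0(f)$, there are a CFN $(f,2f)$-model on a tree $T$ with $n$ leaves and a tree $S\ne T$ with the following property. With probability at least $1-8n^2e^{-Nf^2/32}$, every other tree within one SPR move of $S$ has a strictly larger score than $S$.*

Theorem 4.3 implies that $T$ is the unique most parsimonious tree. It applies to the models of Theorem 4.5, so in those models SPR search fails although the global minimum is correct.

The margin $\gamma$ also makes the search robust.

**Corollary 4.6.** *Assume (4) and $(\star)$. If an adversary rewrites at most $\gamma N/4$ sites, Theorems 4.3 and 4.4 remain true with $\gamma/2$ in place of $\gamma$.*

Finally, neither inequality in (4) can be improved by more than a constant factor, for fixed $\xi\le1/2$.

**Proposition 4.7.** *Consider the CFN model with $f\le g<1/2$.*

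*(a) (Felsenstein [3]) If $g^2>f(1-f)$, there is an $(f,g)$-model on four leaves in which a wrong tree has a smaller expected score than $T$.*

*(b) Let $n\ge9$ be a multiple of 3. A method that recovers every tree with $p(e)\equiv f$ with probability at least $1/2$ needs $N\ge\log(n/5)/(2f)$.*

Call a tree *stuck* if no TBR move lowers its score by $\gamma$ or more. To prove Theorem 4.3 we suppose that some $S\ne T$ is stuck, and we contract the clades that it shares with $T$. Every cherry of the contracted true tree then suggests a move. Section 5 shows that this move gains $\gamma$, provided the Fitch sets around it in $S$ are determined by boundedly many nearby learned sequences. That can fail only near a long edge of $S$ or near a node deep inside $S$. Section 6 shows that a stuck tree has too few of these to spoil every cherry.

## 5. A local exchange toolkit

Throughout Sections 5 and 6 we assume $(\star)$ and fix a stuck tree $S\ne T$. Constants in $O(\cdot)$ depend only on $\kappa$. In particular, they do not depend on $C$.

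As long as $S$ and $T$ have a common cherry, delete its two leaves from both trees and regard their neighbor as a new leaf. This is the subtree reduction of [1]. It ends with two distinct trees $\bar S$ and $\bar T$ that have no common cherry. They have the same leaves, at least four in number, which we call *blocks*.

Each block $x$ is a clade of both $S$ and $T$, with the same rooted topology. It has a true state $\chi(x)$ at its root and a learned set $F(x)$. Clades of $\bar S$ are clades of $S$, and TBR moves on $\bar S$ are TBR moves on $S$.

At each site fix an optimal labeling $\tau$ of $S$. By Lemma 3.1 we may choose it so that $\tau(x)\in F(x)$ at the root of every block. For nodes $u,v$ of $\bar S$ put

$$H(u,v)=\mu(\tau(u)\ne\tau(v)).$$

This function satisfies the triangle inequality. We have $\tau(x)=\chi(x)$ whenever the block $x$ is sharp, so **C1** gives

$$|H(x,y)-\mu(\chi(x)\ne\chi(y))|\le25g\qquad\text{for all blocks } x,y. \tag{5}$$

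An edge $(u,v)$ of $\bar S$ is *long* if $H(u,v)>300g$. Our first lemma is the analogue of the cycle rule for minimum spanning trees. It is the only place where we need a move more general than SPR.

**Lemma 5.1.** *If blocks $x,y$ are at most 67 edges apart in $\bar T$, then no long edge separates them in $\bar S$.*

**Proof of Lemma 5.1:** By **C1** and (5), $H(x,y)\le268g+6g^2+25g\le294g$. Let the edge $(u,v)$ separate $x$ from $y$. Delete it, and reconnect the two components at the stems of $x$ and $y$. If a component is a single block, use its root. Label the endpoints of the new edge by $\tau(x)$ and $\tau(y)$.

The new tree has score at most $\ell(S)-H(u,v)+H(x,y)$. Since $S$ is stuck, $H(u,v)<294g+\gamma\le295g$. □

We measure the depth of a clade by its Horton-Strahler *order*. A leaf of $\bar S$ or $\bar T$ has order 0. A clade whose children have orders $j,j'$ has order $\max\{j,j'\}$ if $j\ne j'$, and order $j+1$ if $j=j'$. A node is a *$k$-junction* if all three clades attached to it have order at least $k$.

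**Lemma 5.2.** *A clade of order $k\ge1$ has a leaf within $k$ edges of its root, and it contains at least $2^{k-1}$ cherries. A tree with $J$ $k$-junctions contains $J$ disjoint clades of order exactly $k$.*

**Proof of Lemma 5.2:** A clade of order $k$ has a child of smaller order, and it contains two disjoint clades of order $k-1$. The first statement follows by induction.

For the second, let $J\ge1$. Contract to a point each component that remains when the junctions are removed. The resulting tree has at least $J$ nodes of degree three, so it has at least $J+2$ leaves. Each leaf is a clade attached to a junction, and therefore contains a clade of order exactly $k$. □

**Definition 5.3.** *A clade $A$ of $\bar S$ is* $d$-forced *if $F(A)=\{s\}$ whenever all blocks of $A$ within $d$ edges of its root have the set $\{s\}$, whatever the sets of its other blocks. It is* weakly $d$-forced *if the same hypothesis gives $s\in F(A)$. We say* forced *for 24-forced. The blocks of $A$ within 24 edges of its root are its* witnesses.

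A forced clade has at least one witness and at most $2^{24}$.

**Lemma 5.4.** *A clade of $\bar S$ is forced if it has order at most 11, or if there is no 11-junction within three edges of its root.*

**Proof of Lemma 5.4:** A block is 0-forced. By **F1**, a clade with a $d$-forced child is weakly $(d+1)$-forced. By **F2**, it is $(d+1)$-forced if in addition the other child is weakly $d$-forced.

We first show by induction that a clade of order $k$ is $2k$-forced. For $k\ge1$, one child has order less than $k$, and so is $(2k-2)$-forced. The other child is a block or has a child of order less than $k$, so it is weakly $(2k-1)$-forced. This proves the claim, and with it the first case.

For the second case, call a clade *light* if its order is at most 10, and *heavy* otherwise. Light clades are 20-forced. We proceed in three steps.

(i) Suppose that the complement of $B$ is heavy, and that no 11-junction lies within one edge of the root of $B$. Then $B$ is a block or has a light child. Its other child also has a heavy complement, so that child too is a block or has a light child. Hence $B$ is 22-forced.

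(ii) Suppose that both children of $B$ are heavy, and that no 11-junction lies within two edges of its root. Then (i) applies to each child, so $B$ is 23-forced.

(iii) Suppose that no 11-junction lies within three edges of the root of $A$. If $A$ is a block or has two heavy children, we are done. Otherwise it has a light child. The other child is a block, or has a light child, or is covered by (ii). In each case that child is weakly 23-forced, so $A$ is 24-forced. □

The next notion isolates a node from the rest of $S$.

**Definition 5.5.** *Let $A,B$ be disjoint clades of $\bar S$, and let $a$ be the attachment node of $A$. An* anchor *for $A$ avoiding $B$ consists of:*

- *a connected set $U$ of at most six internal nodes of $\bar S$, which contains $a$ and lies outside $A$ and $B$;*
- *some components of $\bar S-U$, called* supports, *which are forced and are disjoint from $A$ and $B$.*

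*The edges leaving $U$ that are not stems of supports are called* free. *We require that there be edge-disjoint paths through $U$, one for each free edge, each starting with that edge and ending with the stem of a support. We also require that no long edge lie between $a$ and a witness of $A$ or of a support.*

The simplest anchor is a *pair*: two adjacent nodes, each carrying one support and one free edge. Every anchor has at least two supports, because at least three edges leave $U$.

**Lemma 5.6.** *Suppose that at some site all supports of an anchor have Fitch set $\{s\}$. Then any labeling of $S$ can be changed on $U$ and on the supports, without raising its cost, so that all of $U$ is labeled $s$.*

**Proof of Lemma 5.6:** By Lemma 3.1, optimizing within a support amounts, up to a constant, to replacing it by a leaf in state $s$. Make this replacement and relabel $U$ by $s$. The cost of the edges meeting $U$ becomes the number of free edges whose outer endpoint is not labeled $s$. In the old labeling, the path assigned to each such edge contained a change of state. These paths are edge-disjoint, so the old cost was at least as large. □

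The following lemma is the basis of all that follows.

**Lemma 5.7.** *Let $A,B$ be disjoint forced clades of $\bar S$ with distinct attachment nodes, each having an anchor that avoids the other. Let $Y_1$ consist of the witnesses of $A$ and $B$, and let $Y_2$ consist of the witnesses of all supports of the two anchors. Then no edge of $\bar T$ separates $Y_1$ from $Y_2$.*

**Proof of Lemma 5.7:** Suppose that $e=(v_1,v_2)$ separates them, with $v_j$ on the side of $Y_j$. Both sets contain at least two blocks, so $e$ is internal and $p(e)\ge f$. Let $S'$ be obtained by pruning $B$ and regrafting it on the stem of $A$. We show that $\ell(S')\le\ell(S)-\gamma$, which is a contradiction.

We first locate the witnesses in $T$. Let $x$ be a witness of $A$, and let $y$ be a witness of one of its supports. They are joined in $\bar S$ by at most 55 edges, none of them long, so $H(x,y)=O(g)$. By (5) and **C3**, $\min\{D(x,y),1\}=O(g)$. Since $g\le1/C$ and $C$ is large, this gives $D(x,y)=O(g)$. The path from $x$ to $y$ in $T$ passes through $e$. The same argument applies to $B$, and therefore

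$$D(x,v_j)=O(g)\qquad\text{for all } x\in Y_j,\ j=1,2.$$

Let $E_0$ be the event that $e$ is marked. For $j=1,2$, let $E_j$ be the event that some $x\in Y_j$ is not sharp or has a mark on its path to $v_j$. Each of these three events is a union of $O(1)$ basic events of weight $O(g)$. Basic events from different unions are edge-disjoint. By **C2**,

$$\mu(E_j\cap E_k)=O(g^2)\qquad\text{for } j\ne k. \tag{6}$$

Fix a site, and write $t=\chi(v_1)$ and $s=\chi(v_2)$. Outside $E_1$ we have $F(A)=F(B)=\{t\}$. Outside $E_2$ every support has Fitch set $\{s\}$.

**Case 1:** $E_1$ does not occur. The clade of $S'$ with children $A,B$ has Fitch set $\{t\}=F(A)$ and score $\ell_i(A)+\ell_i(B)$. By Lemma 3.1, $\ell_i(S')$ equals $\ell_i(B)$ plus the score of $S$ with $B$ removed. Thus $\ell_i(S')\le\ell_i(S)$.

**Case 2:** $E_2$ does not occur. Let $a,b$ be the attachment nodes of $A,B$. No support contains $a$, since a clade containing $a$ either meets $A$ or is the complement of $A$, which contains $B$. Applying Lemma 5.6 to the anchor of $A$ and then to that of $B$ therefore gives an optimal labeling in which both $a$ and $b$ have state $s$. Hence

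$$\ell_i(S)=K+\ell_i(A)+\ell_i(B)+\mathbf 1[s\notin F(A)]+\mathbf 1[s\notin F(B)],$$

where $K$ is the cost outside $A$, $B$ and their stems. Use the same labeling on $S'$, and give the new node the state $s$. This shows that $\ell_i(S')\le\ell_i(S)$.

**Case 3:** Neither event occurs, and $s\ne t$. Both indicators above then equal 1. Giving the new node the state $t$ instead shows that $\ell_i(S')\le\ell_i(S)-1$.

By (2), a site in $E_1\cap E_2$ loses at most 1. A site with $s\ne t$ lies in $E_0$. Using **C3** and (6), we obtain

$$\begin{aligned}\ell(S)-\ell(S')&\ge\mu(s\ne t)-\mu(E_0\cap E_1)-\mu(E_0\cap E_2)-\mu(E_1\cap E_2)\\&\ge\frac f{8\kappa}-O(g^2).\end{aligned}$$

Since $g^2=f/C$, this is at least $\gamma$ when $C$ is large. □

## 6. The structure of a stuck tree

Let $c$ be the number of cherries of $\bar T$. We bound the numbers of long edges and of 11-junctions of $\bar S$ by small multiples of $c$. Bounds in terms of the number of blocks would not suffice, since $\bar T$ may have only two cherries.

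**Lemma 6.1.** *The number $\Lambda$ of long edges of $\bar S$ is at most $2^{-30}c$.*

**Proof of Lemma 6.1:** Let $J$ be the number of 33-junctions of $\bar T$. By Lemma 5.2, $J\le2^{-32}c$. Removing these nodes leaves at most $2J+1$ components.

By Lemma 5.2, every remaining node $v$ has a block $\lambda(v)$ within 33 edges. We take $\lambda(v)=v$ when $v$ is a block. If $v,v'$ are adjacent, then $\lambda(v)$ and $\lambda(v')$ are at most 67 edges apart. Applying Lemma 5.1 along a path, we see that no long edge separates two blocks of the same component.

Choose one block from each component that contains any. Distinct long edges split the chosen blocks into two nonempty sets in distinct ways. They therefore correspond to distinct edges of the restriction of $\bar S$ to these blocks. That tree has at most $2J+1$ leaves, and hence at most $4J$ edges. □

**Definition 6.2.** *A clade $A$ of $\bar S$ is* faithful *if, for every proper sub-clade of $A$, some edge of $\bar T$ separates its blocks from the other blocks of $A$.*

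A faithful clade has the topology that $\bar T$ induces on its blocks, although it need not be a clade of $\bar T$.

**Lemma 6.3.** *Every clade of $\bar S$ that has order 11 and no long edge contains a faithful clade of order 9.*

**Proof of Lemma 6.3:** Inside the given clade choose a minimal clade $R$ of order 10. Its children $R_1,R_2$ have order 9. Let $Z$ be the sibling of $R$, and let $G$ be the clade with children $Z$ and $R$. Then $G$ has no long edge, and all its sub-clades are forced by Lemma 5.4. Let $T_G$ be the restriction of $\bar T$ to the blocks of $G$.

Call a proper sub-clade $A$ of $G$ *common* if the blocks of each sub-clade of $A$, including $A$ itself, form one side of an edge of $T_G$. Common clades are faithful, so it is enough to show that $R_1$ or $R_2$ is common. Suppose that neither is.

The maximal common clades, which we call *parts*, partition the blocks of $G$. None of $R,R_1,R_2$ is a part, so there are at least five parts. Contracting them in $T_G$ gives a tree with two disjoint cherries.

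Call a pair of parts *high* if one of them is $Z$, or if one is a child of $Z$ and the other is a grandchild of $Z$. Any two high pairs intersect. Indeed, if $Z$ is a part, then all high pairs contain it. Otherwise a high pair can exist only when exactly one child of $Z$ is a part, and then all high pairs contain that child.

We may therefore choose a cherry $\{A,B\}$ of the contracted tree that is not high. Some edge of $\bar T$ separates the blocks of $A$ and $B$ from the other blocks of $G$. The clades $A,B$ are not siblings in $G$: their parent cannot be $G$, since $R$ is not a part, so it would be a larger common clade. We will construct anchors for $A$ and $B$ with supports inside $G$, which contradicts Lemma 5.7.

Let $z$ be the last common ancestor of $A$ and $B$ in $G$. Consider three *legs* at $z$:

- the $l_A$ nodes strictly between $z$ and the root of $A$;
- the $l_B$ nodes strictly between $z$ and the root of $B$;
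- the $l_0$ proper ancestors of $z$ in $G$.

Each node on a leg has one child disjoint from $A$ and $B$, which we call its *side clade*.

We claim that at most one leg is empty, and that $l_A+l_B+l_0\ge3$. Up to exchanging $A$ and $B$, there are four ways for this to fail:

- If $l_A=l_B=0$, then $A,B$ are siblings.
- If $l_A=l_0=0$, then $A$ is $Z$ or $R$.
- If $(l_A,l_B,l_0)=(1,1,0)$, then one of $A,B$ is $R_1$ or $R_2$.
- If $(l_A,l_B,l_0)=(0,1,1)$, then either $A$ is $R_1$ or $R_2$, or the pair is high.

Each of these has been excluded, which proves the claim.

If $l_A\ge2$, the two leg nodes nearest to $A$, with their side clades, form a pair anchor for $A$.

If $l_A\le1$, let $U$ consist of $z$ and, on each leg, the two nodes nearest to $z$, or the whole leg if it is shorter. Then $|U|\le6$, and $U$ contains the attachment node of $A$. Take the side clades as supports. There are three free edges, one for each leg. On a nonempty leg, join the free edge to the support at the same node. If a leg is empty, its free edge is at $z$, and by the claim another leg has two nodes in $U$. Join that free edge to the support at the nearer of these two nodes. The three paths are edge-disjoint.

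The paths to all witnesses lie inside $G$, so they contain no long edge. Thus $A$ has an anchor avoiding $B$, and the same construction applies to $B$. □

The next proof shows that the faithful clades of a stuck tree can hardly overlap in $\bar T$. This is the counterpart of the edge-disjointness that the algorithm of [9] enforces explicitly.

**Lemma 6.4.** *The tree $\bar S$ has at most $c/252+\Lambda$ 11-junctions.*

**Proof of Lemma 6.4:** Suppose that it has $J$ of them. By Lemmas 5.2 and 6.3, there are at least $J-\Lambda$ disjoint faithful clades $G_1,G_2,\dots$ of order 9 with no long edges.

Each $G_j$ has at least 256 cherries. It therefore has at least 255 nodes neither of whose children is a block. Call such a node a *fork* if it is at least two edges below the root of $G_j$. Each $G_j$ has at least 252 forks.

A fork $v$ divides the blocks of $G_j$ into three sets: those of its two children, and the rest. Each set has at least two elements. By faithfulness, there is a node $\phi(v)$ of $\bar T$ whose three attached clades contain one set each. So $\phi(v)$ is a 1-junction of $\bar T$, and by Lemma 5.2 there are at most $c$ of those. It remains to prove that $\phi$ is injective, for then $252(J-\Lambda)\le c$.

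Distinct forks of one $G_j$ divide its blocks differently, so they have distinct images. Suppose that $\phi(v)=\phi(v')$ for forks $v\in G_j$ and $v'\in G_k$ with $j\ne k$. The children of $v$ occupy two of the three clades attached to $\phi(v)$, and so do the children of $v'$. Hence one of these clades contains the blocks of a child $A$ of $v$ and of a child $B$ of $v'$. It contains no other block of $G_j$ or $G_k$.

The node $v$ and its parent form a pair anchor for $A$. Its supports are the sibling of $A$ and the sibling of the clade rooted at $v$, both of which lie in $G_j$. Likewise $v'$ and its parent form an anchor for $B$ with supports in $G_k$. The stem of the clade found above separates $A$ and $B$ from all four supports, contrary to Lemma 5.7. □

## 7. Correctness, running time and optimality

**Proof of Theorem 4.3:** Suppose that $(\star)$ holds and that $S\ne T$ is stuck. Call a block *exposed* if, in $\bar S$, it is within 6 edges of an 11-junction or within 27 edges of an endpoint of a long edge. A junction exposes at most $3\cdot2^5=96$ blocks, and a long edge exposes at most $2^{28}$. By Lemmas 6.1 and 6.4, the number of exposed blocks is at most

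$$96\left(\frac c{252}+\Lambda\right)+2^{28}\Lambda\le\frac{96}{252}\,c+2^{29}\cdot2^{-30}c<c.$$

The cherries of $\bar T$ are disjoint, so one of them, say $\{x,y\}$, contains no exposed block.

This pair is not a cherry of $\bar S$. The path $x,u_1,\dots,u_k,y$ in $\bar S$ therefore has $k\ge2$. Consider the two clades that hang off this path at $u_1$ and $u_2$. Their roots are within three edges of $x$, so they are forced by Lemma 5.4. Their witnesses are within 27 edges of $x$, so the paths to them contain no long edge. Hence $\{u_1,u_2\}$ is a pair anchor for $x$ avoiding $y$. In the same way, $\{u_{k-1},u_k\}$ is an anchor for $y$ avoiding $x$.

In $\bar T$, the stem of the cherry separates $x$ and $y$ from all other blocks. This contradicts Lemma 5.7. □

**Proof of Theorem 4.4:** By Theorem 4.3 the algorithm can stop only at $T$, which is the unique global minimum. By (2),

$$0\le\ell(S_0)-\ell(T)\le d_{\rm TBR}(S_0,T).$$

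Every move lowers $\ell$ by at least $1/N$, and every steepest move lowers it by at least $\gamma$. This gives both bounds on the number of moves.

To find a move, consider each of the $2n-3$ edges that can be deleted. Two passes over each component give its score and its Fitch sets for all choices of root edge, in $O(nN)$ time. By (3), each of the $O(n^2)$ reconnections can then be scored in $O(N)$ time. □

**Proof of Corollary 4.6:** By (2), rewriting one site changes $\ell(S)-\ell(S')$ by at most $2/N$ for any TBR neighbors $S,S'$. Every move provided by Theorem 4.3 thus still gains at least $\gamma/2$. The proof of Theorem 4.4 uses nothing else about the data. □

**Proof of Proposition 4.7:** For (a), take $T=(a,b|c,d)$. Give the pendant edges of $a$ and $c$ mutation probability $g$, and give the other three edges probability $f$. Only the site patterns $ab|cd$ and $ac|bd$ are scored differently by $T$ and by the tree $(a,c|b,d)$. The probability of the first pattern minus that of the second is $(1-2f)(f(1-f)-g^2)$, which is negative.

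Part (b) is a standard coupon collector argument; compare [11]. Fix a tree with $n/3$ leaves. Replace each leaf by a rooted triple, resolved as $((a,b),c)$ or $((a,c),b)$ independently and uniformly. Reveal the sequences at all nodes of the fixed tree, which makes the triples conditionally independent.

With probability $(1-f)^N$ the inner edge of a given triple never mutates. Its leaves then have the same law under both resolutions. So any method resolves all the triples correctly with probability at most

$$\left(1-\tfrac12(1-f)^N\right)^{n/3}\le\exp\left(-\tfrac n6(1-f)^N\right).$$

If this is at least $1/2$, then $e^{-2fN}\le(1-f)^N\le5/n$. □

## 8. Final remarks

Theorems 4.3 and 4.5 decide which of the three standard rearrangements makes parsimony hill-climbing reliable from every start on large trees with short edges. The distinction comes from Lemma 5.1. Two correct subtrees may be joined at points so far apart in $T$ that their sequences are nearly independent. Correcting one end of the connecting edge then gains nothing, and only TBR can correct both ends at once.

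Several questions remain. Our constant confines $g$ to a range far below the phase transition reached by the algorithms of [2, 9], and we do not know the largest range in which Theorem 4.3 holds. Theorem 4.5 concerns a particular starting tree, so it leaves open how SPR behaves from a random or greedily built start. It would also be useful to have a version of Theorem 4.3 that tolerates some very short edges and recovers the others, in the spirit of the partial reconstruction in [9].

## Appendix A. A local minimum for SPR

**Proof of Theorem 4.5:** Let $n=2m$, and let $T$ be the caterpillar with leaves $1,\dots,n$ in this order. Give the pendant edges of $2,\dots,n-1$ mutation probability zero. The states of the leaves then form a two-state Markov chain.

Let *gap $j$* be the step from leaf $j$ to leaf $j+1$, and say that it *flips* if their states differ. We choose the flip probabilities

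$$p_1=p_m=p_{n-1}=2f,\qquad p_j=f\ \text{ otherwise.}$$

Arrange the leaves on a cycle by adding gap 0 between $n$ and $1$.

Let $S$ be the caterpillar with leaf order

$$m,\ m-1,\ \dots,\ 1,\ n,\ n-1,\ \dots,\ m+1.$$

Its edge at gap 0, the *bridge*, separates $L=\{1,\dots,m\}$ from $R=\{m+1,\dots,n\}$.

Let $S'\ne S$ be an SPR neighbor, and put $\Delta=\ell_i(S')-\ell_i(S)$. We prove that $\mathbb E\Delta\ge f/4$. There are at most $8n^2$ neighbors and $|\Delta|\le1$, so the theorem then follows from Hoeffding's inequality. Below, constants in $O(\cdot)$ are absolute. The term $o(1)$ refers to $m\to\infty$ with $f$ fixed, uniformly over all moves.

We use two observations.

(i) The flip at gap 0 is the parity of all other flips. Hence, on any arc that omits at least $m/2$ nonzero gaps, the flips are within $o(1)$ in total variation of independent flips with $p_0=1/2$.

(ii) By **F1**, the Fitch set of a rooted caterpillar contains the state of its top leaf. By **F2**, if two consecutive leaves agree, the Fitch set does not depend on the leaves beyond them.

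The pruned clade $A$ is a single leaf or an end segment of $S$. Let $F'$ be the Fitch set of the remaining tree rooted on the target edge. Let $F''$ be its Fitch set when it is rooted where $A$ was attached. By (3),

$$\Delta=\mathbf 1[F(A)\cap F'=\emptyset]-\mathbf 1[F(A)\cap F''=\emptyset]. \tag{7}$$

**Case 1: the bridge is cut.** By symmetry let $A=R$. By (ii), $F(R)$ is determined by the $\lfloor m/2\rfloor$ leaves nearest to $n$, except with probability $o(1)$. These leaves are asymptotically independent of $L$. By the symmetry of the two states,

$$\mathbb P[F(R)\cap F'=\emptyset]=\tfrac12\,\mathbb P[|F(R)|=1]\;\mathbb P[|F'|=1]+o(1),$$

and likewise for $F''$. Also $\mathbb P[|F(R)|=1]\ge1-2f$.

Except with probability $O(f^2)$, at most one gap within four places of the target flips. By (ii), $F'$ is then the same as for a character with at most one change on $L$. Such a character has a unique optimal labeling, so $|F'|=2$ exactly when the change is on the target edge.

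The original position is the edge of gap 1, and all other gaps inside $L$ have probability $f$. Thus $\mathbb P[|F''|=2]=2f+O(f^2)$, while $\mathbb P[|F'|=2]\le f+O(f^2)$. Hence $\mathbb E\Delta\ge f/2-O(f^2)-o(1)$.

From now on the cut edge is not the bridge. Let $u$ be the leaf of $A$ next to the cut, and let $v$ be a leaf of the remaining tree nearest to the target.

**Case 2: $u$ and $v$ are more than 40 gaps apart on the cycle.** The second indicator in (7) has mean at most $4f$. Indeed, if $A$ is an end segment, the indicator vanishes unless the gap at the cut flips. If $A$ is another leaf, choose a side of $u$ on which the next two gaps exclude gap 0. The indicator vanishes unless one of these gaps flips.

The first indicator equals 1 if the leaves within two places of $u$ in $S$ all have one state, and those within two places of $v$ all have the other. These two windows contain at most eight gaps, and the shorter arc between them contains at least 36. By (i), the mean of the first indicator is at least

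$$\tfrac12(1-2f)^8\cdot\tfrac12\left(1-(1-2f)^{36}\right)-o(1)=18f-O(f^2)-o(1).$$

So $\mathbb E\Delta\ge14f-O(f^2)-o(1)$.

In the remaining cases, let $\Omega$ consist of the leaves within 50 places of $u$ or $v$ in $S$. This is an arc of the cycle of bounded length. Except with probability $O(f^2)$, at most one nonzero gap of $\Omega$ flips. By (ii) and (7), $\Delta$ then has the same value for every character that agrees with the given one on $\Omega$.

For $P\subset X$, let $\ell(S,P)$ and $\Delta(P)$ refer to the character that separates $P$ from its complement.

**Case 3: $u$ and $v$ are within 40 places in $S$.** A split of $S$ at a gap outside $\Omega$ is constant on $\Omega$. It therefore has $\Delta=0$, and so it is also a split of $S'$.

Suppose first that gap 0 is not in $\Omega$. A single flip in $\Omega$ agrees there with a split of $S$. Each such split has $\Delta\ge0$, and at least one has $\Delta=1$ because $S'\ne S$. Thus $\mathbb E\Delta\ge f-O(f^2)$.

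Now suppose that gap 0 is in $\Omega$, and enlarge $\Omega$ if necessary to include gaps 1 and $n-1$. If $S'$ lacks the split $L|R$, then $\Delta(L)=1$, and $\mathbb E\Delta\ge1/2-O(f)-o(1)$ by (i). So assume that $L$ and $R$ are clades of $S'$.

For a gap $j$ of $\Omega$ inside $L$, put

$$\sigma_j(S')=\ell(S',\{j+1,\dots,m\})+\ell(S',\{1,\dots,j\}).$$

The two terms describe a flip at $j$ without and with a flip at 0. Up to $O(f^2)+o(1)$, the mean of $\Delta$ is half of

$$\Sigma_L=\sum_jp_j\left(\sigma_j(S')-\sigma_j(S)\right),$$

plus half of the symmetric sum $\Sigma_R$.

We have $\sigma_1(S)=2$, and $\sigma_j(S)=3$ for $j\ge2$. Also $\sigma_j(S')\ge2$, with equality only if $\{1,\dots,j\}$ and $\{j+1,\dots,m\}$ are the children of $L$ in $S'$. So equality holds for at most one $j$.

If it holds for some $j\ge2$, then $\Sigma_L\ge2f-f=f$. Otherwise all terms are nonnegative, and $\Sigma_L\ge f$ unless they all vanish. If they all vanish, then $\{1\}$ is a child of $L$. No set $\{1,\dots,j\}$ with $2\le j<m$ is then a clade, so $\sigma_j(S')=3$ makes $\{j+1,\dots,m\}$ a clade. Together with the splits outside $\Omega$, this shows that the rooted tree on $L$ is unchanged.

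The same reasoning applies to $R$, and at least one of the two rooted trees has changed. Thus $\mathbb E\Delta\ge f/2-O(f^2)-o(1)$.

**Case 4: $u$ and $v$ are within 40 gaps on the cycle, at opposite ends of $S$.** Now $\Omega$ is an arc through gap $m$, and the move carries $A$ across the bridge. A single flip at gap $j$ agrees on $\Omega$ with the character of $\{1,\dots,j\}$. On $S$, this character has score 1 for $j=m$ and score 2 otherwise.

In $S'$ the bridge is still the only edge that separates $\{1,2\}$ from $\{n-1,n\}$, and it no longer induces $L|R$. So at most one of these characters has score 1 on $S'$, and it is not the one with $j=m$. Hence $\mathbb E\Delta\ge2f-f-O(f^2)$.

In every case $\mathbb E\Delta\ge f/4$, once $f$ is small and $m$ is large in terms of $f$. □

## Appendix B. Applicability to Metropolis sampling

Let $\beta\ge1/2$ and $\pi(S)\propto e^{-\beta N\ell(S)}$. For $\beta=\log r$ this weight is proportional to the maximized likelihood of $S$ under the no-common-mechanism model [18].

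A tree has at most $2n^3$ TBR neighbors. Consider the lazy chain that proposes each neighbor $S'$ of $S$ with probability $1/(4n^3)$ and accepts it with probability $\min\{1,\pi(S')/\pi(S)\}$. As in [17], a descent property leads to rapid mixing.

**Corollary B.1.** *Under (4) and $(\star)$, we have $\pi(T)>1/2$, and the chain has mixing time $O(\beta n^7N)$.*

**Proof of Corollary B.1:** For each $S\ne T$, choose a neighbor as in Theorem 4.3 and call it the parent of $S$. This arranges all topologies in a tree rooted at $T$, in which each has at most $2n^3$ children. For large $C$, the weight of a child is at most $e^{-\beta N\gamma}\le1/(4n^3)$ times that of its parent. So the descendants of $S$, including $S$ itself, have total weight less than $2\pi(S)$. In particular $\pi(T)>1/2$.

Let $\mathcal A$ be a set of topologies with $\pi(\mathcal A)\le1/2$, so that $T\notin\mathcal A$. Every member of $\mathcal A$ descends from a member whose parent is outside $\mathcal A$. The members of this second kind therefore carry at least half of $\pi(\mathcal A)$. Each of them moves to its parent with probability $1/(4n^3)$.

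The conductance $\Phi$ is thus at least $1/(8n^3)$. A lazy reversible chain has mixing time $O(\Phi^{-2}\log(1/\min\pi))$ [15]. Here $\log(1/\min\pi)=O(\beta nN+n\log n)=O(\beta nN)$. □
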